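# Phase boundary, jump statistics and velocity of a wavepacket in the disordered Hatano–Nelson lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance dynamics of a beam launched at the edge of an open Hatano–Nelson lattice with uniform on-site disorder. A large lattice has only two phases. The intermediate phase seen in simulations is confined to a window of width $O(\sqrt{\ln N/N})$ around the smallest Lyapunov exponent. Above this threshold we obtain the exact velocity at every disorder strength. The beam advances by jumps, and its position fluctuates on the scale $z^{2/3}$ according to Chernoff's distribution. Disorder can raise the velocity by a factor approaching $2e/\pi$, but at small asymmetry it can also lower it below the clean value.

## I. INTRODUCTION

In one dimension, arbitrarily weak uncorrelated disorder localizes waves [1]. Hatano and Nelson showed that asymmetric hopping can overcome this localization [2]. The spectral side of the competition is well understood. On a ring, complex eigenvalues appear once the asymmetry $h$ exceeds the Lyapunov exponent, and they lie on a level curve of that exponent [3,4]. The corresponding modes are exponentials of random walks [5]. The same criterion separates skin modes from Anderson modes [6].

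Less is known about the dynamics on an open lattice, whose spectrum is real. Kokkinakis, Makris and Economou [7] simulated it and reported three phases: localized, intermediate and delocalized. They also observed directed jumps and a velocity that grows with disorder, which they suggested is universal. A later simulation found the opposite trend at small $h$ for a finite-distance velocity [8]. Spring *et al.* [9] related the drift to the most amplified mode and found a transition exponent near $1/2$ numerically.

Disorder-enhanced transport also occurs in quasiperiodic lattices [10,11]. There Longhi [10] found a discontinuous velocity, and computed it by a saddle-point method for strictly one-way hopping. Scaling theories of jumps exist for random gain and loss [12,13], but they rely on complex energies of localized modes, which are absent here.

In this paper we treat the model of Ref. [7] analytically and prove four results.

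1. The dynamical phase boundary is sharp, and the intermediate phase is a finite-size effect (Theorem 1).
2. In the delocalized phase the motion converges to an explicit pure-jump process, for every nonzero disorder strength (Theorem 2).
3. The velocity is the $h$-derivative of the height of the ring spectrum (Theorem 3).
4. The velocity has explicit limiting forms, which show that its increase with disorder is not universal (Theorem 4).

To our knowledge these results are new. Our Laplace-transform approach is related to that of Ref. [10] and to work on the parabolic Anderson model [14], where all terms are positive. The band-center scaling function in Theorem 4 goes back to Refs. [15,16].

## II. MODEL AND PERTINENT QUANTITIES

### A. The disordered Hatano–Nelson lattice

The amplitudes in $N$ waveguides obey

$$
i\partial_z\psi_n+e^{-h}\psi_{n+1}+e^{h}\psi_{n-1}+\epsilon_n\psi_n=0,\qquad \psi_n(0)=\delta_{n,1},
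\tag{1}
$$

with $\psi_0=\psi_{N+1}=0$ and $h\ge0$. The $\epsilon_n$ are independent and uniform on $[-W/2,W/2]$, with $W>0$. The power is $\mathcal P=\sum_n|\psi_n|^2$. We write $\langle x\rangle_z$ and $\Delta x$ for the mean and standard deviation of $n$ under the weights $|\psi_n|^2/\mathcal P$.

Let $H$ be the Hermitian Anderson Hamiltonian obtained at $h=0$. The imaginary gauge transformation gives

$$
\psi_n=e^{h(n-1)}\alpha_n,\qquad \alpha_n=\langle n|e^{izH}|1\rangle .
$$

Hence $\mathcal P\ge1$, and $\ln\mathcal P$ is nondecreasing and convex in $h$, with

$$
\partial_h\ln\mathcal P=2(\langle x\rangle_z-1).
\tag{2}
$$

Below, $C$ and $c$ denote positive constants independent of $n$, $N$ and $z$.

### B. The Lyapunov exponent

Let $\nu$ be the density-of-states measure of $H$. It is even and supported in $[-R,R]$, where $R=2+W/2$. For $s=y+iE$ with $y>0$, define

$$
w(s)=\int\ln(s-iE')\,d\nu(E'),\qquad \gamma=\operatorname{Re}w .
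$$

We use three standard facts [17].

- *Thouless and Furstenberg.* $\gamma(y+iE)$ is the Lyapunov exponent at energy $E-iy$, and it is strictly positive for $y\ge0$.
- *Wegner.* $\nu$ has a density bounded by $1/W$.
- *Minami.* An interval $I$ contains two or more eigenvalues of the $N$-site chain with probability at most $C(N|I|)^2$.

Wegner's bound gives $0<\partial_y\gamma\le\pi/W$, so $\gamma$ is continuous up to $y=0$. Put

$$
\Gamma(y)=\min_E\gamma(y+iE),\qquad h_c=\Gamma(0)>0 .
\tag{3}
$$

The minimum is attained in $|E|\le R$. The function $\Gamma$ is strictly increasing, unbounded and $(\pi/W)$-Lipschitz. It is concave by the three-lines theorem applied to $e^{-w}$. Therefore

$$
\lambda(h)=\begin{cases}0,&h\le h_c,\\ \Gamma^{-1}(h),&h>h_c\end{cases}
\tag{4}
$$

is continuous and convex. Geometrically, $\lambda$ is the height of the curve $\gamma=h$, which carries the complex spectrum of the ring [4].

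### C. The resolvent

The Laplace transform of $\alpha_n(z)$ is $G_{n1}(s)$, where $G=(s-iH)^{-1}$. Let $D_{a,b}(s)$ be the determinant of $s-iH$ restricted to the sites $a,\dots,b$, and let $D_n=D_{1,n}$. Empty determinants equal 1. Cramer's rule gives

$$
G_{n1}=i^{n-1}\frac{D_{n+1,N}}{D_N}=i^{n-1}\frac{G_{nn}}{D_{n-1}} .
\tag{5}
$$

Equivalently, in a form that also holds for $N=\infty$,

$$
G_{n1}=i^{n-1}m_1\cdots m_n,\qquad m_k=\frac1{s-i\epsilon_k+m_{k+1}} .
\tag{6}
$$

Here $m_k$ is the corner element of the resolvent of the chain starting at site $k$. It satisfies $\operatorname{Re}m_k>0$ and $|m_k|\le1/y$.

## III. LOCALIZATION OF EIGENMODES AND THE PHASE BOUNDARY

Let $E_j$ and $u_j$ be the eigenvalues and real normalized eigenvectors of $H$, so that

$$
\alpha_n=\sum_j u_j(n)u_j(1)e^{iE_jz}.
$$

The dynamics is controlled by $Q_n=\max_j|u_j(n)u_j(1)|$. It is known that such overlaps decay at least at the rate $h_c$ [18]. We need an error term and a matching lower bound.

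**Lemma 1.** Let $L_n=\sqrt{n\ln N}+\ln N$. With probability at least $1-C/N$,

$$
\ln Q_n\le-nh_c+CL_n\quad(1\le n\le N),\qquad \ln Q_N\ge-Nh_c-CL_N .
$$

*Proof.* Take $0<y\le1$ and $|E|\le R$. All constants below are uniform in this range.

*Fluctuations of the determinant.* As a function of one $\epsilon_k$, $|D_n|$ is proportional to $|\epsilon_k-\zeta|$ for some $\zeta\in\mathbb C$. For independent uniform variables $\epsilon,\epsilon'$,

$$
\sup_\zeta\mathbb E\left|\frac{\epsilon-\zeta}{\epsilon'-\zeta}\right|^{1/2}<\infty .
$$

Reveal the $\epsilon_k$ one at a time. By Jensen's inequality, the martingale increments $\Delta_k$ of $\ln|D_n|$ have bounded conditional expectations of $e^{|\Delta_k|/2}$. With $a_n=\mathbb E\ln|D_n|$, Bernstein's martingale inequality gives

$$
\Pr\big(\big|\ln|D_n|-a_n\big|>t\big)\le2e^{-c\min(t,\,t^2/n)} .
\tag{7}
$$

*Mean of the determinant.* We have

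$$
D_{n+l}=D_nD_{n+1,n+l}\,\frac{1/m+m'}{1/m},\qquad m=\frac{D_{n-1}}{D_n},\quad m'=\frac{D_{n+2,n+l}}{D_{n+1,n+l}} .
$$

Averaging over one end site bounds $\mathbb E|m|^{1/2}$ and $\mathbb E|m'|^{1/2}$. Both $1/m$ and $1/m+m'$ equal $s-i\epsilon_n$ plus at most two ratios of this type, which are independent of $\epsilon_n$. Their moduli therefore have bounded moments of order $\pm1/2$, and so bounded mean absolute logarithms. Thus $|a_{n+l}-a_n-a_l|\le C$. Since $a_n/n\to\gamma(s)$, it follows that $|a_n-n\gamma(s)|\le C$.

*Uniformity in energy.* Set $\eta=N^{-4}$. On the line $y=\eta$, both $\ln|D_n|$ and $n\gamma$ are $N^5$-Lipschitz. Apply Eq. (7) on a grid of spacing $N^{-5}$. With probability at least $1-C/N$,

$$
\big|\ln|D_n(\eta+iE)|-n\gamma(\eta+iE)\big|\le CL_n\qquad(n\le N,\ |E|\le R).
\tag{8}
$$

*Passage to eigenmodes.* By Minami's bound, all level spacings exceed $N^{-3}$ with probability at least $1-C/N$. In that case

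$$
|D_N(\eta+iE_j)|\le2\eta\prod_{k\ne j}|E_j-E_k| .
$$

Also $|D_{n+1,N}(y+iE)|$ is nondecreasing in $y$. Taking the residue of Eq. (5) and using $|G_{nn}|\le1/\eta$, we get

$$
|u_j(n)u_j(1)|=\frac{|D_{n+1,N}(iE_j)|}{\prod_{k\ne j}|E_j-E_k|}\le2\eta\,|G_{n1}(\eta+iE_j)|\le\frac2{|D_{n-1}(\eta+iE_j)|}.
$$

Equation (8) now gives the upper bound. For the lower bound, use $1/|D_N|=|G_{N1}|\le NQ_N/\eta$ at $s=\eta+iE_0$, where $\gamma(iE_0)=h_c$, and apply Eq. (8) again. ∎

**Theorem 1.** There is $C=C(W)$ such that, with probability at least $1-C/N$, the following hold for all $h$.

(a) If $h<h_c$, then for every $z$,
$$\langle x\rangle_z\le1+\frac{C\ln N}{(h_c-h)^2}.$$

(b) If $h>h_c$, then for all $z$ outside a set of asymptotic density at most $1/N$,
$$N-\langle x\rangle_z\le1+\frac{C\sqrt{N\ln N}}{h-h_c}.$$

*Proof.* (a) Put $\delta=h_c-h$. Lemma 1 and $|\psi_n|\le e^{hn}NQ_n$ give

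$$|\psi_n|^2\le\exp(-\delta n+C\delta^{-1}\ln N).$$

This is below $N^{-2}$ for $n\ge C'\delta^{-2}\ln N$. Since $\mathcal P\ge1$, these sites contribute at most 1 to the mean.

(b) The ordered eigenvalues are simple, hence real-analytic in $(\epsilon_1,\dots,\epsilon_N)\in\mathbb R^N$. No nontrivial integer combination of them vanishes identically, as one sees by taking large, widely separated $\epsilon_n$. They are therefore rationally independent almost surely. By Weyl's theorem, the phases $E_jz$ are then equidistributed on the $N$-torus.

Fix all phases except that of the largest term of $\alpha_N$. The remaining phase gives $|\alpha_N|\le Q_N/N$ with probability at most $1/N$. For all other $z$, Lemma 1 yields

$$
|\psi_n/\psi_N|\le\exp\big[-(h-h_c)(N-n)+C\sqrt{N\ln N}\big].
$$

The claim follows as in (a). ∎

Thus $\langle x\rangle_z/N$ tends to 0 or 1 whenever $|h-h_c|\gg\sqrt{\ln N/N}$, apart from the rare distances excluded in (b). The two boundaries of the intermediate phase of Ref. [7] merge at $h_c$ as $N\to\infty$.

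## IV. STATISTICAL ANALYSIS OF THE MOVING WAVEPACKET

From now on $N=\infty$. We write $v=\lambda'(h)$ and $v'=\lambda''(h)$ where these exist.

### A. Regular values of the asymmetry

Let $s_1,\dots,s_p$ be the minimizers of $\gamma$ on the line $y=\lambda(h)$. We call $h>h_c$ *regular* if each $s_j$ has $\partial_E^2\gamma>0$ and continues analytically as a global minimizer for nearby $y$.

All but countably many $h>h_c$ are regular. To see this, note that degenerate critical points satisfy $\operatorname{Im}w'=\operatorname{Re}w''=0$. Away from the isolated zeros of $w''$, the first equation defines analytic arcs. Suppose $\operatorname{Re}w''$ vanished along such an arc. Since $dw'=w''ds$ is real there, $y$ would be constant on it. Then $\partial_E\gamma$ would vanish on a whole line, which contradicts $\gamma\to\infty$. Degenerate points are therefore countable. Near any other $y$, the critical points form finitely many analytic branches, and two critical values either coincide identically or meet at isolated points.

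Along a minimizing branch, $w'(y+iE(y))=\Gamma'(y)$. Differentiating this identity gives, at regular $h$,

$$
w'(s_j)=\frac1v,\qquad \operatorname{Re}\frac1{w''(s_j)}=\frac1{\Gamma''}=-\frac{v^3}{v'}<0 .
\tag{9}
$$

### B. The random walk in the resolvent

Define $X_n$ by

$$-\sum_{k=1}^n\ln m_k(s)=nw(s)+X_n(s),$$

and extend the sequence $\epsilon_k$ to all integers $k$.

**Lemma 2.** Let $s$ range over a compact subset of $y>0$.

(i) $X_n=\sum_{k=1}^nd_k+O(1)$. The $d_k(s)$ are bounded and stationary, depend only on $\epsilon_k,\epsilon_{k+1},\dots$, and have zero mean given $\epsilon_{k+1},\epsilon_{k+2},\dots$.

(ii) Almost surely, $X_n$ and each of its derivatives are $O(\sqrt{n\ln n})$, uniformly in $s$.

(iii) $\beta(s)^2\equiv\mathbb E(\operatorname{Re}d_k)^2>0$.

*Proof.* Equation (6) gives $|m_k|^2=\operatorname{Re}m_k/(y+\operatorname{Re}m_{k+1})$. With $\operatorname{Re}m_k\le1/y$, this implies

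$$
\prod_{k=1}^l|m_k|^2\le y^{-2}(1+y^2)^{1-l}.
$$

For two chains that agree on the sites $1,\dots,l$, it follows that

$$
|m_1-\tilde m_1|=|m_{l+1}-\tilde m_{l+1}|\prod_{k=1}^l|m_k\tilde m_k|\le Ce^{-cl}.
\tag{10}
$$

The $m_k$ stay in a compact subset of the right half-plane, so the same bound holds for their logarithms. On a finite chain $m_1\cdots m_N=1/D_N$. Hence $g_j=-\ln m_j-w$ has mean zero.

(i) We use Gordin's decomposition [19]. Let

$$P_k=\mathbb E[\,\cdot\,|\epsilon_k,\epsilon_{k+1},\dots]-\mathbb E[\,\cdot\,|\epsilon_{k+1},\dots].$$

Then $g_j=\sum_{k\ge j}P_kg_j$, and $|P_kg_j|\le Ce^{-c(k-j)}$ by Eq. (10). The variables $d_k=\sum_{j\le k}P_kg_j$ have the stated properties.

(ii) Since $X_n$ is $Cn$-Lipschitz, it suffices to control it on a grid of spacing $1/n$. Azuma's inequality and the Borel–Cantelli lemma do so. Cauchy's formula gives the derivatives.

(iii) By Eqs. (5) and (6),

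$$
\prod_{j=a}^km_j^{-1}=D_{a,k-1}\Big(s-i\epsilon_k+m_{k+1}+\frac{D_{a,k-2}}{D_{a,k-1}}\Big).
$$

Letting $a\to-\infty$, we find $\mathbb E[\operatorname{Re}d_k|\epsilon_k]=F(\epsilon_k)-\mathbb EF$. Here

$$F(\epsilon)=\mathbb E\ln|s-i\epsilon+m+m'|,$$

with $m,m'$ independent copies of $m_1$. The function $F$ is real-analytic and unbounded on $\mathbb R$, so it is not constant on any interval. Hence $\beta^2\ge\operatorname{Var}F(\epsilon_k)>0$. ∎

### C. Shape of the wavepacket

For $n\ge2$, Laplace inversion along a line of constant $y>0$ gives

$$
\alpha_n=\frac{i^{n-1}}{2\pi i}\int e^{\Phi(s)}ds,\qquad \Phi(s)=sz-nw(s)-X_n(s).
\tag{11}
$$

Large $|E|$ contribute negligibly, because $|m_k|\le1/(|E|-R)$ there. By Lemma 2, almost surely,

$$
|\psi_n|\le\exp\Big\{yz-n[\Gamma(y)-h]+C\sqrt{n\ln(n+1)}\Big\}.
\tag{12}
$$

This holds for all $n$, uniformly for $y$ in compact subsets of $(0,\infty)$. The constant may now depend on the realization.

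Different saddle points can interfere destructively at a single site. We therefore work with $A_n=\max_{|n'-n|<p}|\psi_{n'}|$, and we put $Y_n^j=-\operatorname{Re}X_n(s_j)$.

**Lemma 3.** Almost surely, for every regular $h$ and uniformly for $|n-vz|\le z^{0.76}$,

$$
\ln A_n=\lambda z-\frac{(n-vz)^2}{2v'z}+\max_jY^j_n+O(z^{0.28}).
\tag{13}
$$

The sum of $n^2|\psi_n|^2$ over all other sites is at most $\exp(2\lambda z-cz^{0.52})$ for large $z$.

*Proof.* Put $l=n-vz$, and first let $|l|\le2z^{0.76}$. Equation (9) and Lemma 2 give

$$
\Phi'(s_j)=-\frac lv+O(\sqrt{z\ln z}),\qquad \Phi''(s_j)=-vz\,w''(s_j)\big[1+O(z^{-0.24})\big],
$$

while $\Phi'''=O(z)$ near $s_j$. Hence $\Phi$ has a saddle point $\tilde s_j=s_j+O(z^{-0.24})$, with

$$
\Phi(\tilde s_j)=\Phi(s_j)+\frac{l^2}{2v^3z\,w''(s_j)}+O(z^{0.28}).
$$

By Eq. (9) and $\gamma(s_j)=h$,

$$
hn+\operatorname{Re}\Phi(\tilde s_j)=\lambda z-\frac{l^2}{2v'z}+Y_n^j+O(z^{0.28}).
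\tag{14}
$$

Deform the line $y=\lambda$ so that it contains the segments $\tilde s_j+it$, $|t|\le r$, with $r$ small and fixed. On each segment $\operatorname{Re}\Phi$ falls at least as fast as $czt^2$. On the rest of the contour $\gamma\ge h+c$, so its contribution is smaller by a factor $e^{-cz}$. For any fixed polynomial $q$, Laplace's method then gives

$$
\int q(s)e^{\Phi(s)}ds=z^{-1/2}\sum_j\big[\kappa_jq(s_j)+o(1)\big]e^{\Phi(\tilde s_j)},\qquad\kappa_j\ne0 .
\tag{15}
$$

Taking $q=1$ proves the upper bound in Eq. (13).

For the lower bound, take $q$ of degree $p-1$ that equals 1 at the $s_j$ with the largest $\operatorname{Re}\Phi(\tilde s_j)$ and vanishes at the others. Only $p$ such polynomials occur. For $n\ge p$ we have

$$\langle n|q(iH)G|1\rangle=q(s)G_{n1},$$

because $[q(iH)-q(s)]G$ is a polynomial in $H$ of degree below $p-1$. The left side of Eq. (15) is therefore a constant-modulus multiple of $\langle n|q(iH)e^{izH}|1\rangle$. This matrix element is at most $C\max_{|n'-n|<p}|\alpha_{n'}|$ in modulus. Equation (13) follows.

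For $|l|>z^{0.76}$, use Eq. (12) with $y=\lambda+t\operatorname{sgn}l$ and $t=t_0z^{-0.24}$. The exponent is

$$
\lambda z-t|l|/v+O(nt^2)+O\big(\sqrt{n\ln(n+1)}\big).
$$

For small fixed $t_0$ and large $z$, this is at most $\lambda z-t|l|/(2v)$. Summing over $l$ proves the last claim. ∎

### D. Directed jumps

Equation (13) is a random walk minus a parabola. The two terms balance at $|n-vz|\sim z^{2/3}$.

**Theorem 2.** Let $h$ be regular. As $z\to\infty$, $\Delta x/z^{2/3}\to0$ in probability. Jointly for any finite set of real $\tau$,

$$
\frac{\langle x\rangle_{z+\tau z^{2/3}}-vz}{z^{2/3}}\ \Longrightarrow\ \operatorname*{argmax}_{t\in\mathbb R}\Big[\beta B(t)-\frac{(t-v\tau)^2}{2v'}\Big]
\tag{16}
$$

in distribution. Here $B$ is a standard two-sided Brownian motion. The amplitude $\beta>0$ is independent of $B$ and takes values among the $\beta(s_j)$. In particular, it is deterministic when the minimizer is unique.

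*Proof.* We use the invariance principle for stationary ergodic martingale differences of finite variance [19]. It states that their rescaled partial sums converge to Brownian motion with the same variance. It applies to the $d_k$ read from right to left.

We first show that one saddle dominates. Identify two indices if their $\operatorname{Re}d_k$ agree almost surely, since their walks then differ by $O(1)$. For any other pair, $(Y^j_n-Y^{j'}_n)/\sqrt z$ has a nondegenerate Gaussian limit at $n\approx vz$. By Azuma's inequality, each walk varies by $O(z^{0.39})$ over $|n-vz|\le3z^{0.76}$ with probability tending to one. A single index $J$ therefore attains the maximum in Eq. (13), up to $O(1)$, throughout this range.

The law of $J$ converges by the central limit theorem. By Eq. (10), $J$ is determined with probability tending to one by the $\epsilon_k$ with $k<vz-2z^{0.76}$. It is thus asymptotically independent of the increments in the window of Lemma 3.

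Now write $n=vz+tz^{2/3}$. At distance $z+\tau z^{2/3}$, subtract from $\ln A_n$ its $n$-independent part and divide by $z^{1/3}$. By Eq. (13), the result converges in distribution, locally uniformly in $t$, to the bracket in Eq. (16) with $\beta=\beta(s_J)$.

Large $|t|$ do not compete. By Azuma's maximal inequality, the probability that the walk offsets half of the parabola somewhere in $2^k\le|t|\le2^{k+1}$ is at most $Ce^{-c8^k}$ for large $k$.

The limiting bracket has an almost surely unique maximizer [20]. Because of the factor $z^{1/3}$ in the exponent, sites outside any fixed $t$-neighborhood of the maximum carry a fraction of the power smaller than every power of $1/z$. Sites outside the window are negligible by Lemma 3, since $\mathcal P\ge\exp(2\lambda z-z^{0.51})$. Both claims follow. ∎

Setting $\tau=0$ and using Brownian scaling gives

$$
\frac{\langle x\rangle_z-vz}{(2\beta v'z)^{2/3}}\ \Longrightarrow\ \operatorname*{argmax}_t\,[B(t)-t^2],
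$$

which is Chernoff's distribution. As a function of $\tau$, the right side of Eq. (16) is a nondecreasing pure-jump process [20]. On the scale $z^{2/3}$ the beam therefore moves only by forward jumps. This holds for every $W>0$, so the smooth motion found at weak disorder in Ref. [7] is a transient on this scale.

## V. VELOCITY OF BALLISTIC PROPAGATION

### A. The exact velocity

**Theorem 3.** Almost surely, for every $h\ge0$,

$$\lim_{z\to\infty}\frac{\ln\mathcal P}{2z}=\lambda(h).$$

At every $h>0$ where $\lambda$ is differentiable,

$$
\lim_{z\to\infty}\frac{\langle x\rangle_z}{z}=v=\lambda'(h).
\tag{17}
$$

The velocity vanishes for $h<h_c$ and is at least $W/\pi$ for $h>h_c$. At regular $h$, with $\lambda+iE_*$ any of the minimizers,

$$
h=\frac12\int\ln\big[\lambda^2+(E_*-E)^2\big]d\nu(E),\qquad
\frac1v=\int\frac{\lambda\,d\nu(E)}{\lambda^2+(E_*-E)^2}.
\tag{18}
$$

*Proof.* If $y>\lambda(h)$, then $\Gamma(y)>h$. Summing Eq. (12) over $n$ gives $\mathcal P\le Ce^{2yz}$, which is the upper bound on the growth rate.

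The lower bound follows from $\mathcal P\ge1$ when $h\le h_c$, and from Eq. (13) at $n=\lfloor vz\rfloor$ when $h$ is regular. It extends to all $h$ because regular values are dense above $h_c$, $\mathcal P$ is monotone in $h$, and $\lambda$ is continuous.

Pointwise convergence of convex functions implies convergence of their derivatives wherever the limit is differentiable. Equation (2) therefore gives Eq. (17). The bound $v\ge W/\pi$ is the Lipschitz bound on $\Gamma$, and Eq. (18) restates $\gamma(s_j)=h$ and Eq. (9). ∎

The velocity is thus fixed by the density of states of the Hermitian chain alone. It is discontinuous at $h_c$ for every $W>0$.

### B. Dependence on the disorder strength

Without disorder, $v=2\cosh h$. To describe weak disorder near the threshold, we need the function

$$
\Omega(\xi)=1+\frac\xi2-f(\xi),\qquad
f(\xi)=\cfrac1{12+\xi-\cfrac{3^2}{24+\xi-\cfrac{5^2}{36+\xi-\cdots}}}.
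$$

Equivalently, $f=\langle1|(\xi+T)^{-1}|1\rangle$, where $T$ is the Jacobi matrix with $T_{jj}=12j$ and $T_{j,j+1}=2j+1$ for $j\ge1$. Diagonal dominance gives $T\ge8$. Hence

$$
f(\xi)=\int\frac{d\varrho(t)}{\xi+t}
\tag{19}
$$

for a probability measure $\varrho$ on $[8,\infty)$.

**Theorem 4.** Where $\lambda$ has a corner, let $v$ denote either one-sided derivative.

(a) For fixed $h>0$ and $W\to0$,
$$
v=2\cosh h+\frac{W^2\sinh h}{48\cosh^2h}+O(W^4).
$$

(b) Let $W\to\infty$ with $We^{-h}\to2\sin\theta\;e^{1-\theta\cot\theta}$, where $0<\theta<\pi/2$. Then
$$
\frac v{2\cosh h}\to\frac{\sin\theta}\theta\,e^{1-\theta\cot\theta}.
$$
This limit increases strictly from 1 to $2e/\pi$ as $We^{-h}$ goes from 0 to $2e$.

(c) Let $W\to0$ with $96h/W^2\to\Omega(\xi)$, where $\xi>0$. Then $h>h_c$ eventually, and
$$
v\to\frac1{\Omega'(\xi)}<2 .
$$
This limit decreases strictly as $W^2/h$ increases.

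*Proof.* Put $\sigma^2=W^2/12$.

(a) The expansion of $\ln D_N$ in the potential converges for $W<2y$, and its average contains only even powers of $W$. To second order,

$$
w(s)=\operatorname{arsinh}\frac s2+\frac{\sigma^2}{2(s^2+4)}+O(W^4),
$$

locally uniformly and with all derivatives. The clean exponent $\gamma_0=\operatorname{Re}\operatorname{arsinh}(s/2)$ increases with $|E|$ and has a nondegenerate minimum at $E=0$. Since $\gamma$ is even in $E$, its minimum stays there for small $W$. Solving $w(\lambda)=h$ gives

$$\lambda=2\sinh h-\frac{\sigma^2}{4\cosh h}+O(W^4),$$

which may be differentiated in $h$.

For (b) and (c) it suffices to find the pointwise limit of the rescaled $\Gamma$. Concavity then gives locally uniform convergence of the slopes.

(b) The matrix $H/W$ differs from its diagonal part by at most $2/W$ in norm. At fixed $y>0$, therefore,

$$
\gamma(Ws)-\ln W\to\int_{-1/2}^{1/2}\ln|s-iE'|\,dE'
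$$

uniformly in $E$. The limit is smallest at $E=0$. At $y=\frac12\cot\theta$ it equals $\theta\cot\theta-1-\ln(2\sin\theta)$ and has slope $2\theta$ in $y$. Thus $v/W\to1/(2\theta)$, which is the stated formula.

The two functions of $\theta$ in the statement have logarithmic derivatives $\theta/\sin^2\theta$ and $\theta/\sin^2\theta-1/\theta$. Both are positive.

(c) Fix $\xi>0$ and set $y=\sigma^2\xi/8$. We show that $8\Gamma(y)/\sigma^2\to\Omega(\xi)$.

*Band edges and beyond.* Let $|E|\ge2-\delta$. Since $\gamma$ is positive and harmonic, its Poisson representation shows that $\gamma(y+iE)/y$ is nonincreasing in $y$. For fixed $Y$ and $W\to0$, it follows that

$$
\frac{\gamma(y+iE)}y\ge\frac{\gamma(Y+iE)}Y\ge\frac{\gamma_0(Y+i(2-\delta))}Y-o(1).
$$

As $Y\to0$, the last ratio tends to $(4\delta-\delta^2)^{-1/2}$. Choosing first $\delta$ and then $Y$ small makes $8\gamma/\sigma^2>\Omega(\xi)+1$ throughout this region.

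*Inside the band.* Let $E=2\sin\vartheta$ with $|E|\le2-\delta$ and $\cos\vartheta>0$. Put

$$
\mu=e^{-i\vartheta},\qquad\zeta_k=\frac{\mu-m_k}{\bar\mu+m_k},\qquad b=\frac{y-i\epsilon_k}{2\cos\vartheta}.
$$

Then $|\zeta_k|<1$, and $b$ is independent of $\zeta=\zeta_{k+1}$. Equation (6) becomes

$$
\frac{\mu(\bar\mu+m_k)}{m_k}=(\bar\mu+m_{k+1})[1+b(1+\zeta)],\qquad
\zeta_k=-\mu^2\Big[\zeta-\frac{b(1+\zeta)^2}{1+b(1+\zeta)}\Big].
\tag{20}
$$

By stationarity, the first identity gives $\gamma=\mathbb E\ln|1+b(1+\zeta)|$.

Let $M_r=\mathbb E\zeta^r$. The second identity gives $[1-(-\mu^2)^r]M_r=O(\sigma^2)$ for each fixed $r$. Hence $M_1=O(\sigma^2)$ and $M_2=O(\sigma^2/|E|)$. Expanding the logarithm, we obtain, uniformly in $E$,

$$
\frac{8\gamma}{\sigma^2}=\frac\xi{2\cos\vartheta}+\frac{1+\operatorname{Re}M_2}{\cos^2\vartheta}+o(1).
\tag{21}
$$

If $|E|/\sigma^2\to\infty$, the lower limit of Eq. (21) is at least $1+\xi/2$, which exceeds $\Omega(\xi)$.

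It remains to consider $8E/\sigma^2\to\chi$ with $\chi$ finite. Now every odd moment is $O(\sigma^2)$, and $(-\mu^2)^{2j}=1-2ijE+O(E^2)$. Raise the second identity of Eq. (20) to the power $2j$, expand to order $\sigma^2$, and average. This gives

$$
(2j-1)M_{2j-2}+(12j+\xi+i\chi)M_{2j}+(2j+1)M_{2j+2}=o(1),\qquad M_0=1.
$$

The limiting recursion has only one bounded solution, because the supremum of the difference of two solutions is at most one third of itself. That solution is $-(\xi+i\chi+T)^{-1}|1\rangle$. Therefore $M_2\to-f(\xi+i\chi)$, and Eq. (21) tends to $\operatorname{Re}\Omega(\xi+i\chi)$. By Eq. (19), this is smallest at $\chi=0$.

We have shown that $8\Gamma/\sigma^2\to\Omega(\xi)$, and so $v\to1/\Omega'(\xi)$. Finally,

$$\Omega'(\xi)=\frac12+\int\frac{d\varrho(t)}{(\xi+t)^2}$$

exceeds $1/2$ and decreases strictly with $\xi$. ∎

A few levels of the continued fraction give $\Omega(0)\approx0.914$ and $1/\Omega'(0)\approx1.970$. The first number reproduces the known band-center exponent $W^2/105$ [15,16].

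Parts (a) and (b) explain the enhancement observed in Ref. [7]. Parts (a) and (c) together show that, for every sufficiently small $h$, the velocity is not monotone in $W$. It first rises above $2\cosh h$ and later falls below 2, while the beam is still delocalized. This slowing is caused by the band-center anomaly.

## VI. DISCUSSION AND CONCLUSIONS

We have shown that one convex function $\lambda(h)$, determined by the Hermitian density of states, governs the long-distance dynamics of the disordered Hatano–Nelson lattice. Its onset is the phase boundary, its value is the growth rate, and its slope is the velocity. Its curvature, together with the amplitude $\beta$, sets the size of the jumps.

Three questions remain open. First, Theorem 1 bounds the width of the critical window from above, consistently with the exponent $1/2$ suggested in Ref. [9], but we have not proved a matching lower bound. Second, we have not shown that the minimum in Eq. (3) always lies at $E=0$, although none of our results requires it. Third, outside the three regimes of Theorem 4, the sign of $\partial v/\partial W$ has to be found by evaluating Eq. (18).
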